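\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Catt}{\mathsf{Catt}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{\bf The Limits of Strictness\\for Infinity Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A definition of higher category is semistrict if it imposes equations while still modelling every weak higher category. We show that the pattern set by 2-categories and Gray categories ends by dimension five. In those theories each pasting diagram has finitely many operations in each dimension, and parallel coherences are equal. For $n\geq 5$, no contractible globular operad with either property models all weak $n$-categories, whatever its operations and axioms. We also show that semistrictness is undecidable, and that every effectively presented semistrict theory can be made stricter without loss.

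Our main tool is a pair of coherences which we call a \emph{half-turn}. They exchange two 3-cells in opposite directions, yet become equal when both 3-cells are the same scalar. We construct half-turns under each of the two hypotheses, and use an explicit weak 5-category to show that they generate a coherence of infinite order.
\end{abstract}

\section{Introduction}

Weak higher categories cannot all be made strict, because the Eckmann--Hilton argument trivialises the braiding in a strict 3-category~\cite{simpson}. One therefore looks for a \emph{semistrict} definition, which keeps just enough weakness to model them all. Batanin asks for a minimal such definition~\cite{slices}, and Finster, Rice and Vicary for one that is ``as strict as possible''~\cite{sa}. Their method is to add a decidable equality to the type theory $\Catt$~\cite{catt}. It has produced theories with strict units~\cite{su}, strict associators~\cite{sa}, and both~\cite{sua}.

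In dimensions 2 and 3 the standard answers are 2-categories and Gray categories~\cite{gps}. These have two properties which make them easy to work with.
\begin{itemize}
\item They are \emph{finite}: a pasting diagram has finitely many operations in each dimension. In a Gray category, the composites of a 2-dimensional diagram are just the orders in which its 2-cells can be applied.
\item They are \emph{thin}: any two parallel coherences on a pasting diagram are equal. This is Mac Lane's principle that all diagrams commute, holding on the nose.
\end{itemize}
There are several candidate definitions in dimension 4~\cite{crans,barvicary,bourkelobbia}, and a semistrictification theorem in all dimensions for a non-globular model~\cite{ch}. The earlier negative results that we know of each concern a particular theory~\cite{simpson,kock} or a particular way of building one~\cite{bourkegurski}. Here we prove limits that apply to every definition given by a contractible globular operad.

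The main argument has a simple geometric picture. Two scalar 3-cells behave like two points in space, so their relative position ranges over a 2-sphere. Composing them along an object confines them to a hemisphere, and composing them in the other order gives the opposite hemisphere. If a theory has few enough operations, one and the same 4-cell runs around the equator of both. Were this coherence of finite order, its two null-homotopies would agree after taking a multiple, and the sphere would be torsion. The work lies in finding this common equator in a theory about which almost nothing is assumed.

\subsection{Contributions and Future Work}

Let $5\leq n\leq\infty$. We prove the following about theories which model all weak $n$-categories.
\begin{itemize}
\item None is finite, and none is thin (Corollary~\ref{cor:main}). In particular one cannot identify all parallel coherences in $\Catt$, or in any of its strictifications, without losing expressivity. A single weak 5-category is a counterexample for all such theories.
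\item If such a theory has strict units, then in every dimension $k$ with $4\leq k<n$ it has infinitely many parallel coherences on a diagram of just two discs (Corollary~\ref{cor:all}).
\item No algorithm decides which finite lists of operations and equations can be added without loss, and no effectively presented theory is maximally strict. There is one list which can always be added, but which rules out decidable equality (Theorem~\ref{thm:undec}).
\end{itemize}

That two 3-cells meeting at an object should give rise to a 5-cell is part of Crans's picture of semistrict categories~\cite{crans}. Our use of hemispheres indexed by levels of a tree follows Berger~\cite{berger} and Batanin~\cite{eh}.

We do not decide whether a finite theory exists for $n=4$, or whether the type theories above are themselves semistrict. Our counterexample is not a groupoid, so we also make no claim about theories which are only required to model homotopy types.

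\section{Theories}

We first fix what we mean by a definition of higher category and by semistrictness. For background on globular operads we refer to~\cite{batanin,leinster}.

\subsection{Operations}

A \emph{pasting diagram} $\Delta$ is the globular set described by a Batanin tree, and $\Delta^*$ is the free strict $\infty$-category on it. We write $D^k$ for the $k$-disc, and $D^k\vee_j D^k$ for two discs composable along a $j$-cell. Two diagrams will be used throughout:
\[ \Delta_0=D^3\vee_0D^3, \qquad \Delta_1=D^3\vee_1D^3. \]
In both, the 3-cells are called $x_1$ and $x_2$. Sources and targets are written $s,t$, and their $j$-dimensional iterates $s_j,t_j$.

\begin{definition}
A \emph{theory} $T$ is a contractible globular operad whose only 0-dimensional operation is the identity.
\end{definition}

So for $\dim\Delta\leq k$ there is a set $T_k(\Delta)$ of $k$-dimensional operations of arity $\Delta$, and operations can be substituted into one another. Sources and targets lie in $T_{k-1}(\partial\Delta)$, where $\partial\Delta$ is the tree cut off at height $k-1$. Contractibility says that every parallel pair in $T_{k-1}(\partial\Delta)$ bounds some member of $T_k(\Delta)$. In a $T$-algebra $Y$, such an operation sends each labelling $\Delta\to Y$ to a $k$-cell.

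\begin{definition}
An operation in $T_k(\Delta)$ is a \emph{coherence} if $\dim\Delta<k$, and is \emph{unary} if $\Delta=D^k$. A unary operation is \emph{neutral} if it is parallel to the identity operation. The theory is:
\begin{itemize}
\item \emph{finite} if every $T_k(\Delta)$ is finite;
\item \emph{thin} if parallel coherences of the same arity are equal;
\item \emph{reduced} if $T_k(D^j)$ is a singleton whenever $j\leq k$.
\end{itemize}
\end{definition}

\begin{example}
The operations of $\Catt$ form Leinster's operad $L$~\cite{dfmrv,bms}, which maps to every theory. A \emph{weak $n$-category} is an $L$-algebra whose cells above dimension $n$ are identities. The strictly unital theories of~\cite{bcw,su} are reduced. A contractible operad of dimension $n$, such as the one for Gray categories, becomes a theory by taking a unique filler for each parallel pair above dimension $n$.
\end{example}

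Contractibility lets us choose identity cells, composites and whiskerings in any theory, with the expected sources and targets. We write $1(u)$ for identities and $u\cdot v$ for composition in codimension one, in diagrammatic order. We write $u*v$ for the composite of 2-cells or 3-cells along a 1-cell. No equations between these operations are assumed.

A map $p$ of globular sets is a \emph{trivial fibration} if it is surjective on objects and, for parallel $u$ and $v$, every cell $pu\to pv$ lifts to a cell $u\to v$. Such maps are closed under composition and pullback, and any partial lift of a labelling extends to a complete one.

The free algebra $T\Delta$ has a canonical algebra map to $\Delta^*$. This is a pullback of the arity map of $T$, and so is a trivial fibration. We call the image of a cell its \emph{strict image}, and say that the cell \emph{involves} the generators occurring in that image. A cell lies in the subalgebra generated by the generators it involves. The $k$-cells which involve all of $\Delta$ are the members of $T_k(\Delta)$.

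\subsection{Semistrictness}

\begin{definition}\label{def:equiv}
A $P$-algebra $X$ is \emph{equivalent} to a $T$-algebra $Y$ if there is a theory $S$ with maps to $P$ and $T$, and a span of maps of $S$-algebras
\[ X\xleftarrow{\ \phi\ }Z\xrightarrow{\ p\ }Y \]
whose legs are trivial fibrations. A theory $T$ is \emph{$n$-semistrict} if every weak $n$-category is equivalent to a $T$-algebra.
\end{definition}

One might prefer to fix a map $L\to T$ and insist that $S=L$. Our results hold for that definition as well, since the negative ones allow any $S$ and the positive one leaves $S$ unchanged. Given a span as above, we always take the composition $\cdot$ in $T$ to be the image of the one in $S$.

\subsection{Properties of Unary Operations}\label{sec:unary}

Here and in Section~\ref{sec:construction} we ignore everything above dimension 4, so that a theory need only have operations and fillers up to that dimension.

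\begin{definition}
A theory is \emph{transitive} if, for all $j<k\leq4$ and all parallel $\kappa,\kappa'\in T_k(D^j)$, there is a neutral operation $c$ with $c\kappa=\kappa'$.
\end{definition}

Thin theories and reduced theories are transitive, with $c$ the identity. We now show that finite theories can be cut down to transitive ones.

\begin{lemma}\label{lem:trans}
If every unary operation of $T$ is invertible under substitution, then $T$ is transitive.
\end{lemma}
\begin{proof}
Let $b\in T_j(D^j)$ be the common $j$-target of $\kappa$ and $\kappa'$. Choose any $H\in T_k(D^k\vee_jD^k)$, and let $\lambda_0\in T_k(D^j)$ be the iterated identity. For $\lambda$ parallel to $\lambda_0$, define a unary operation
\[ R_\lambda(u)=H\bigl(u,\lambda(t_ju)\bigr). \]
These are all parallel, so $c_\lambda=R_{\lambda_0}^{-1}R_\lambda$ is neutral. Define a further unary operation
\[ v(u)=R_{\lambda_0}^{-1}H\bigl(\kappa(b^{-1}s_ju),u\bigr). \]
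Both $c_\lambda\kappa$ and $v\lambda b$ send a $j$-cell $z$ to $R_{\lambda_0}^{-1}H(\kappa z,\lambda bz)$, so they are equal. In particular $\kappa=v\lambda_0b$. Hence $\lambda=v^{-1}\kappa'b^{-1}$ is parallel to $\lambda_0$, and $c_\lambda\kappa=\kappa'$.
\end{proof}

A \emph{tower} is a sequence of unary operations $u_k\in T_k(D^k)$ with $su_k=tu_k=u_{k-1}$. Towers form a monoid, which acts on the underlying globular set of any algebra. Given an idempotent tower $\eps$, let $\eps T\eps$ consist of the operations which are unchanged by applying $\eps$ to all inputs and to the output. This is an operad with unit $\eps$, and it acts on the fixed cells $\eps Y$ of any $T$-algebra $Y$. It is a theory, because if $\theta$ fills a parallel pair from $\eps T\eps$ then so does $\eps\theta\eps$. Passing to a minimal idempotent is a standard device in finite algebra~\cite{hm}.

\begin{lemma}\label{lem:core}
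If $T_4(D^4)$ is finite, then $\eps T\eps$ is transitive for some idempotent tower $\eps$.
\end{lemma}
\begin{proof}
The monoid $N$ of towers is finite. Take an idempotent $\eps$ in its minimal ideal, so that $\eps N\eps$ is a group. Then every tower of $\eps T\eps$ is invertible. By contractibility each neutral operation of $\eps T\eps$ belongs to a tower, and so is invertible too.

Now let $u$ be any unary operation of $\eps T\eps$. By induction on dimension $su$ and $tu$ are invertible. Their inverses are parallel, so they bound a unary operation $v$. Both $uv$ and $vu$ are neutral, hence invertible, and so $u$ is invertible. Lemma~\ref{lem:trans} now applies.
\end{proof}

\section{A Weak 5-Category}\label{sec:X}

We now build our counterexample $X$. Informally, it is generated by one scalar 3-cell, and it records the ways that two copies of this cell can move around each other. An unordered pair of points in space determines a point of $\mathbb{RP}^2$, so we begin with an algebraic model for the 2-type of $\mathbb{RP}^2$. No topology is used in the proofs.

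\subsection{Construction}

For $\eta=(u,v)\in\ZZ^2$ write $|\eta|=u+v$ and $\tau\eta=(v,u)$.

\begin{definition}
The strict 2-category $\cB$ has one object, and its 1-cells are the integers under addition. Its 2-cells $m\Rightarrow m'$ are the $\eta\in\ZZ^2$ with $m'=m+2|\eta|$. Vertical composition is addition. If $\eta$ has source $m$, its horizontal composite with $\eta'$ is $\eta+\tau^m\eta'$.
\end{definition}

The interchange law holds because $\tau^m$ depends only on the parity of $m$. Let $\pi:\cG\to\cB$ be the double cover. It has objects $+$ and $-$, and a higher cell is a starting object together with a cell of $\cB$. A 1-cell changes the object exactly when it is odd. Write $c\mapsto-c$ for the involution which exchanges the two objects. We use three sub-2-categories of $\cG$, which play the roles of a point, an arc and a hemisphere:
\begin{itemize}
\item $\cH_2$ consists of the object $+$ and its identities.
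\item $\cH_1$ has both objects, the 1-cells $1:+\to-$ and $-1:-\to+$, and identities.
\item $\cH_0$ has all objects and 1-cells, the 2-cells $(u,0)$ starting at $+$, and the 2-cells $(0,u)$ starting at $-$.
\end{itemize}
Regarded as a strict $\infty$-category, each $\cH_r$ has a cell between any two parallel cells. If $r'<r$, then $\cH_{r'}$ contains both $\cH_r$ and $-\cH_r$.

\begin{definition}
Let $\cM=\coprod_{w\geq0}\cM_w$, where $\cM_2=\cB$ and every other $\cM_w$ is terminal. The cells of $\cM_w$ have \emph{weight} $w$. The globular set $X$ has one cell in each dimension below 3, and its $(3+j)$-cells are the $j$-cells of $\cM$.
\end{definition}

To make $X$ an algebra, call a node of height 3 in the tree of $\Delta$ a \emph{block}. The subtree above a block $\nu$ is a pasting diagram $\Delta_\nu$. Write $\nu<_r\nu'$ if the paths from the root to $\nu$ and $\nu'$ part at height $r$, with $\nu$ on the left. For example, the two blocks of $\Delta_r$ are related by $<_r$.

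\begin{definition}
The theory $O$ has one operation of each arity in each dimension below 3. An operation in $O_{3+j}(\Delta)$ is a family of $j$-cells $c_{\nu\nu'}$ of $\cG$, indexed by ordered pairs of distinct blocks, such that
\[ c_{\nu'\nu}=-c_{\nu\nu'}, \qquad c_{\nu\nu'}\in\cH_r \text{ whenever } \nu<_r\nu'. \]
For $j>0$, sources and targets are taken componentwise.

A labelling $\Delta\to X$ gives a diagram $\Delta_\nu\to\cM$ for each block, whose strict composite is a $j$-cell $m_\nu$ of some weight $w_\nu$. Put $w=\sum w_\nu$. The operation $c$ sends this labelling to:
\begin{itemize}
\item the unique $j$-cell of weight $w$, if $w\neq2$;
\item $m_\nu$, if $w=w_\nu=2$;
\item $\pi(c_{\nu\nu'})$, if $w=2$ and $w_\nu=w_{\nu'}=1$.
\end{itemize}
\end{definition}

\begin{prop}
$O$ is a theory and $X$ is an $O$-algebra. Along any map $L\to O$, it is a weak 5-category.
\end{prop}
\begin{proof}
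Suppose we substitute an operation $c^a$ for each cell $a$ in the arity of $c$. The blocks of the new arity are the pairs $(\nu,\mu)$, where $\mu$ is a block of the diagrams substituted over $\nu$. To a pair $(\nu,\mu),(\nu',\mu')$ with $\nu\neq\nu'$ we assign $c_{\nu\nu'}$. If $\nu<_r\nu'$, then either $(\nu,\mu)<_r(\nu',\mu')$ or these two blocks part at a height $r'<r$. The required condition holds in both cases, since $\pm\cH_r\subseteq\cH_{r'}$. To a pair $(\nu,\mu),(\nu,\mu')$ we assign the strict composite of the diagram $a\mapsto c^a_{\mu\mu'}$ of shape $\Delta_\nu$. These two blocks are related just as $\mu$ and $\mu'$ are, and each $\cH_r$ is closed under composition.

In an iterated substitution, the cell assigned to two blocks is found by going to the level at which they separate, and pasting the cells found there. This is independent of bracketing because $\cG$ is strict. A disc has at most one block, so it carries a unique operation, and the unit laws follow. Contractibility follows from that of the $\cH_r$.

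The action of a substitution needs checking only in weight 2. If one block carries all the weight, we use that $\cB$ is strict. If two blocks share it, we use the description above and the fact that $\pi$ preserves composites. Finally, $X$ has only identities above dimension 5.
\end{proof}

\subsection{Parity}

Fix a theory $S$ with a map to $O$. A 4-cell of $X$ of weight 2 is an integer, and a 5-cell of weight 2 is a pair of integers. We can read the following facts from the construction, for any choice of operations in $S$.
\begin{itemize}
\item[(X1)] Weights add under all operations. Composition along 3-cells and 4-cells is that of $\cM$, and whiskering by a 3-cell of weight 0 has no effect.
\item[(X2)] Consider an operation of dimension 4 whose blocks are pairwise related by $<_2$. On a labelling where two blocks have weight 1 and the rest have weight 0, it returns the integer $0$.
\item[(X3)] On two 3-cells of weight 1, any interchanger
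\[ (x_1*sx_2)\cdot(tx_1*x_2)\longrightarrow(sx_1*x_2)\cdot(x_1*tx_2) \]
in $S_4(\Delta_1)$ returns the integer $1$. Indeed its image in $O$ is a 1-cell of $\cH_1$ from $+$ to $-$.
\end{itemize}
The next lemma says that every way of exchanging two cells is odd, however it was produced.

\begin{lemma}\label{lem:parity}
Let $r\in\{0,1\}$, and let $q:W\to\Delta_r^*$ and $\phi:W\to X$ be maps of $S$-algebras, with $q$ a trivial fibration. Measure strict images in $W$ by $q$, and weights and parities by $\phi$. Suppose that $x_1$ and $x_2$ have lifts of weight 1.
\begin{enumerate}
\item Every 3-cell involving exactly one of $x_1,x_2$ has weight 1.
\item Let $A,B,A',B'$ be such 3-cells. A 4-cell $A\cdot B\to A'\cdot B'$ is even if $A$ and $A'$ involve the same $x_i$, and is odd otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be a 3-cell over an identity. There is a 3-cell $I'$ in the opposite direction and a 4-cell $I\cdot I'\to1(sI)$, so $I$ has weight 0. Now take two 3-cells with the same strict image. Whiskering the first by 1-cells, 2-cells and then 3-cells over identities, we can make it parallel to the second without changing its weight. They are then joined by a 4-cell, so their weights agree. Part (1) follows, as any such 3-cell has the same strict image as a whiskering of one of the given lifts.

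For (2), any two parallel 4-cells of $W$ are joined by a 5-cell, and so have the same parity. It therefore suffices to find one 4-cell of the stated parity. Suppose $A$ and $A'$ involve the same generator. Then $qA=qA'$ and $qB=qB'$. Choose $I:tA\to tA'$ over an identity, and 4-cells $B\to I\cdot B'$ and $A\cdot I\to A'$. By (X2), each step of
\[ A\cdot B\to A\cdot(I\cdot B')\to(A\cdot I)\cdot B'\to A'\cdot B' \]
has value 0.

Suppose instead that $A$ involves $x_1$ and $A'$ involves $x_2$. The composite of $\Delta_r$ can be written as the composite along a 1-cell of two 3-cells, involving $x_1$ and $x_2$ respectively. Lift these to a labelling $\Delta_1\to W$ whose outer 1-cells are those of $A$. By (X3) its interchanger is an odd 4-cell $C\cdot D\to C'\cdot D'$. Choose 3-cells $I:sA\to sC$ and $I':tD\to tB$ over identities. Whiskering and reassociating gives a 4-cell
\[ (I\cdot C)\cdot(D\cdot I')\to(I\cdot C')\cdot(D'\cdot I'), \]
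which is odd by (X1) and (X2). By the first case we can extend it by even cells to a 4-cell $A\cdot B\to A'\cdot B'$. Any 4-cell in the opposite direction composes with this to give an even loop, so it is odd as well.
\end{proof}

\section{Half-Turns}

Let $Y$ be a $T$-algebra with an object $e$ and cells $e_1:e\to e$, $e_2:e_1\to e_1$ and $x:e_2\to e_2$. Write $U=T\Delta_0$, and let $\sigma:U\to Y$ be the algebra map sending both $x_1$ and $x_2$ to $x$.

\begin{definition}
A \emph{half-turn} at $x$ consists of 3-cells $A_1,B_1,A_2,B_2$ of $U$ and 4-cells
\[ \rho_1:A_1\cdot B_1\to A_2\cdot B_2, \qquad \rho_2:A_2\cdot B_2\to A_1\cdot B_1. \]
Of the two top generators, $A_i$ must involve just $x_i$ and $B_i$ just the other. We further require
\[ \sigma A_1=\sigma A_2,\qquad \sigma B_1=\sigma B_2,\qquad \sigma\rho_1=\sigma\rho_2. \]
\end{definition}

Cells with these boundaries exist in any theory. The content of the definition is in the three equations.

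\subsection{Existence}\label{sec:construction}

Write $\alpha\sim\beta$ if two 3-cells of an algebra are joined by 4-cells in both directions. The 1-cells between two fixed objects, their 2-cells, and their 3-cells modulo $\sim$ form a bicategory with compositions $*$ and $\cdot$. This is because each bicategory axiom compares two parallel operations of the same arity. Algebra maps preserve this structure.

\begin{prop}\label{prop:turn}
Suppose $T$ is transitive, and that $e_1=1(e)$ and $e_2=1(e_1)$. Then there is a half-turn at every $x:e_2\to e_2$.
\end{prop}
\begin{proof}
Let $V=TD^3$, and write $\sigma:V\to Y$ also for evaluation at $x$. Let $\delta$ denote the maps from $U$ and $V$ to $TD^0$ which send every generator to an iterated identity. Define subalgebras
\[ J\subseteq U\times U,\qquad K\subseteq V\times V, \]
each consisting of the pairs whose components agree under both $\sigma$ and $\delta$. Exchanging components is an automorphism $u\mapsto\bar u$ of $J$. We will obtain the half-turn as a single 4-cell $A\cdot B\to\bar A\cdot\bar B$ of $J$.

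Let $\delta_i:U\to V$ keep the $i$th disc and collapse the other to iterated identities on their shared object. Let $U_i\subseteq U$ consist of the cells not involving $x_{3-i}$. On $U_i$ we have $\sigma=\sigma\delta_i$ and $\delta=\delta\delta_i$, as can be checked on generators. Therefore:
\begin{equation}\label{eq:detect}
\text{a cell of $U_i\times U_j$ lies in $J$ if and only if its image under $\delta_i\times\delta_j$ lies in $K$.}
\end{equation}
Similarly, $\sigma$ factors through $\delta$ on cells which involve no 3-dimensional generator.

\medskip\noindent\emph{Step 1: flat cells.}
Call a cell of $J$ or $K$ \emph{flat} if the strict images of both components are identities involving no 3-dimensional generator. Let $u,v$ be parallel cells of dimension 1, 2 or 3, with the same strict image and involving no 3-dimensional generator. We claim there is a flat cell $u\to v$. Choose cells $\alpha_1,\alpha_2$ over identities between their respective components. Then $\delta\alpha_1$ and $\delta\alpha_2$ are parallel operations of arity $D^0$, so $c\delta\alpha_1=\delta\alpha_2$ for some neutral $c$. The pair $(c\alpha_1,\alpha_2)$ is as required.

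In particular, two parallel 2-cells with the same strict image are joined by a flat 3-cell, which is unique up to $\sim$ and hence invertible in the bicategory. Write $\alpha\approx\beta$ if $\alpha\sim I\cdot\beta\cdot I'$ for flat 3-cells $I,I'$. This is an equivalence relation, compatible with both compositions, and on parallel 3-cells it agrees with $\sim$.

\medskip\noindent\emph{Step 2: lifting from $K$ to $J$.}
Let $\{i,j\}=\{1,2\}$. Let $\alpha,\beta$ be 3-cells of $J$ lying in $U_i\times U_j$, whose components involve $x_i$ and $x_j$ respectively. Suppose they have the same strict image and the same 1-dimensional source and target. We claim that if their images in $K$ are related by $\approx$, then $\alpha\approx\beta$.

After composing with flat cells we may assume they are parallel. Take a 4-cell $(\kappa_1,\kappa_2)$ between their images in $K$, and any 4-cell $(\theta_1,\theta_2):\alpha\to\beta$ in $U_i\times U_j$. Then $\delta_i\theta_1$ and $\kappa_1$ are parallel members of $T_4(D^3)$, as are $\delta_j\theta_2$ and $\kappa_2$. By transitivity there are neutral $c_1,c_2$ such that $(c_1\theta_1,c_2\theta_2)$ has image $(\kappa_1,\kappa_2)$. This cell lies in $J$ by~\eqref{eq:detect}. The same argument gives a cell $\beta\to\alpha$.

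\medskip\noindent\emph{Step 3: two cells in $J$.}
Let $f_i^-,f_i^+$ be the 1-dimensional source and target of $x_i$, and $a_i^-,a_i^+$ its 2-dimensional source and target. In $\Delta_0^*$ we write composition along an object by juxtaposition. Choose any operation $H$ composing three 3-cells along objects, and put
\[ \xi=\bigl(H(1,x_1,f_2^-),\,H(f_1^-,x_2,1)\bigr),\qquad
   \zeta=\bigl(H(f_1^+,x_2,1),\,H(1,x_1,f_2^+)\bigr). \]
Here $f_i^\pm$ stands for its iterated identity, and $1$ for the iterated identity on an object. Under $\sigma$ all four components become $H(1,x,1)$, and under $\delta$ they become $H(1,1,1)$. So $\xi$ and $\zeta$ lie in $J$.

Let $g^\pm$ be the diagonal 1-cell of $J$ with components $f_1^\pm\cdot f_2^\pm$. By Step 1 there are flat 2-cells
\[ l:g^-\to s_1\xi,\qquad m:t_1\xi\to s_1\zeta,\qquad r:t_1\zeta\to g^+. \]
For instance, both ends of $m$ have strict image $(f_1^+f_2^-,f_1^-f_2^+)$. Write $[\alpha,\beta]=l*\alpha*m*\beta*r$, with a fixed bracketing. The interchange law in the bicategory gives
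\begin{equation}\label{eq:int}
[\xi,s\zeta]\cdot[t\xi,\zeta]\ \sim\ [s\xi,\zeta]\cdot[\xi,t\zeta].
\end{equation}

\medskip\noindent\emph{Step 4: symmetry.}
We claim that
\begin{equation}\label{eq:sym}
\overline{[\xi,s\zeta]}\approx[s\xi,\zeta],\qquad \overline{[t\xi,\zeta]}\approx[\xi,t\zeta].
\end{equation}
Both sides of the first relation lie between $g^-$ and $g^+$, and have strict image $(a_1^-x_2,\,x_1a_2^-)$. The map $\delta_2\times\delta_1$ sends $\bar\xi$ and $\zeta$ to the same cell $\omega$ of $K$, whose components are both $H(1,-,1)$ applied to the top generator. It sends every other factor on either side to a flat 2-cell. So up to associators both images have the form $l'*\omega*r'$, with $l'$ and $r'$ flat. The two choices of $l'$ are joined by a flat 3-cell, as are the two choices of $r'$. By the interchange law the two images are related by $\approx$, and Step 2 applies.

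For the second relation the common strict image is $(x_1a_2^+,\,a_1^+x_2)$. We argue in the same way with $\delta_1\times\delta_2$, which sends $\bar\zeta$ and $\xi$ to $\omega$.

Finally, $[s\xi,s\zeta]$ and $[t\xi,t\zeta]$ have diagonal strict images, with components $a_1^-a_2^-$ and $a_1^+a_2^+$ respectively. Composing with flat cells, we obtain composable 3-cells $A\approx[\xi,s\zeta]$ and $B\approx[t\xi,\zeta]$ such that $sA$ and $tB$ are diagonal. By \eqref{eq:int} and \eqref{eq:sym} we have $A\cdot B\approx\bar A\cdot\bar B$. These two cells are parallel, so there is a 4-cell $\rho:A\cdot B\to\bar A\cdot\bar B$ in $J$. The components of $A$, $B$ and $\rho$ form a half-turn.
\end{proof}

\begin{cor}\label{cor:turn}
Suppose $T$ is transitive or $T_4(D^4)$ is finite. For every object $e$ of a $T$-algebra there are cells $e_1:e\to e$ and $e_2:e_1\to e_1$ such that every $x:e_2\to e_2$ has a half-turn.
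\end{cor}
\begin{proof}
Only the second case remains. Take $\eps$ from Lemma~\ref{lem:core}, form $e_1,e_2$ using the identities of $\eps T\eps$, and apply Proposition~\ref{prop:turn} to $\eps x$ in $\eps Y$. Carry the result into $U$ along the map $(\eps T\eps)\Delta_0\to\eps U$ which sends each generator $u$ to $\eps u$. This gives a half-turn at $x$, except that its 3-cells are composed by an operation $\circ$ of $\eps T\eps$.

The operations $u\circ v$ and $\eps u\cdot\eps v$ are parallel in $T$, so there are coherences between them in both directions. Since $\eps$ fixes the $A_i$ and $B_i$, composing $\rho_1$ and $\rho_2$ with these coherences corrects their boundaries. Their images under $\sigma$ remain equal.
\end{proof}

\subsection{Infinite Order}

For a cell $\gamma$ with equal source and target, put $\gamma^1=\gamma$ and $\gamma^{k+1}=\gamma^k\cdot\gamma$.

\begin{theorem}\label{thm:main}
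Suppose $T$ is transitive or $T_4(D^4)$ is finite. If the $O$-algebra $X$ is equivalent to a $T$-algebra, then there is a coherence $\gamma\in T_4(\Delta_0)$ with equal source and target whose powers are pairwise distinct.
\end{theorem}
\begin{proof}
Let $X\xleftarrow{\phi}Z\xrightarrow{p}Y$ be the given span of $S$-algebras. Choose an object $e$ of $Y$, take $e_1,e_2$ from Corollary~\ref{cor:turn}, and lift them to cells $\tilde e_1:\tilde e\to\tilde e$ and $\tilde e_2:\tilde e_1\to\tilde e_1$ of $Z$. As $\phi$ is a trivial fibration, there is a 3-cell $z:\tilde e_2\to\tilde e_2$ of weight 1. Take a half-turn at $x=pz$, and set
\[ \gamma_1=\rho_1\cdot\rho_2,\qquad\gamma_2=\rho_2\cdot\rho_1. \]

Form the $S$-algebra $W=Z\times_YU$. The composite $W\to U\to\Delta_0^*$ is a trivial fibration, $W$ maps to $X$ through $Z$, and the cells $(z,x_i)$ have weight 1. So Lemma~\ref{lem:parity} applies. Lift the common values $\sigma A_i$, $\sigma B_i$ and $\sigma\rho_i$ to cells $\tilde A$, $\tilde B$ and $\tilde\rho:\tilde A\cdot\tilde B\to\tilde A\cdot\tilde B$ of $Z$, and put $\tilde\gamma=\tilde\rho\cdot\tilde\rho$. In $W$ we then have cells
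\[ \hat\rho_i=(\tilde\rho,\rho_i),\qquad\hat\gamma_i=(\tilde\gamma,\gamma_i). \]
By the lemma, the integer $m=\phi(\tilde\rho)$ is odd.

Let $\alpha,\beta$ be parallel 4-cells of $W$ of weight 2. There is a 5-cell $\alpha\to\beta$. Any two such are joined by a 6-cell, so they have the same value $d(\alpha,\beta)\in\ZZ^2$ in $X$. By (X1),
\[ d(\alpha,\beta)+d(\beta,\beta')=d(\alpha,\beta'),\qquad
   d(\alpha\cdot\alpha',\beta\cdot\beta')=d(\alpha,\beta)+\tau^{\phi(\alpha)}d(\alpha',\beta'). \]
Also $d$ vanishes on two cells which differ by reassociation or by inserting identities, because $\cB$ is strict.

Put $\eta_i=d(1,\hat\gamma_i)$. This is a 2-cell $0\Rightarrow2m$ of $\cB$, so $|\eta_i|=m$. Using the two bracketings of $\hat\rho_1\cdot\hat\rho_2\cdot\hat\rho_1$, we find
\[ \eta_1=d(\hat\rho_1,\hat\gamma_1\cdot\hat\rho_1)=d(\hat\rho_1,\hat\rho_1\cdot\hat\gamma_2)=\tau\eta_2. \]
Since $|\eta_2|$ is odd, both coordinates of $\eta_1-\eta_2$ are odd. Since $\phi(\hat\gamma_i)$ is even, induction also gives $d(1,\hat\gamma_i^k)=k\eta_i$.

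Suppose that the powers of $\gamma_1$ and the powers of $\gamma_2$ each contain a repetition. Both sequences are then eventually periodic, so there are $k<l$ with $\gamma_i^k=\gamma_i^l$ for both $i$. It follows that $p\tilde\gamma^k=p\tilde\gamma^l$. Lift the identity on this cell to a 5-cell $\theta:\tilde\gamma^k\to\tilde\gamma^l$ of $Z$. For each $i$, the pair $(\theta,1(\gamma_i^k))$ is a 5-cell $\hat\gamma_i^k\to\hat\gamma_i^l$ of $W$. Hence
\[ (l-k)\eta_1=\phi(\theta)=(l-k)\eta_2, \]
which contradicts $\eta_1\neq\eta_2$. So one of $\gamma_1,\gamma_2$ has pairwise distinct powers.
\end{proof}

\begin{cor}\label{cor:main}
The weak 5-category $X$ is not equivalent to an algebra for any finite theory, nor for any thin theory. For $5\leq n\leq\infty$, no $n$-semistrict theory is finite or thin.
\end{cor}
\begin{proof}
Both kinds of theory satisfy the hypothesis of Theorem~\ref{thm:main}, and neither has infinitely many parallel coherences in $T_4(\Delta_0)$.
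\end{proof}

\begin{cor}\label{cor:all}
Let $T$ be an $n$-semistrict theory with finitely many unary operations in each dimension, for example a reduced one. For every $k$ with $4\leq k<n$, the set $T_k(D^{k-1}\vee_{k-4}D^{k-1})$ contains infinitely many parallel coherences.
\end{cor}
\begin{proof}
For a theory $P$, let $P'_j(\Delta)$ consist of those operations in $P_{j+1}(\Sigma\Delta)$ whose 1-dimensional source and target are the identity operation, where $\Sigma$ is suspension. Then $P'$ is a theory which acts on each hom of a $P$-algebra. Categories enriched in $P$-algebras are the algebras of a theory $\Gamma P$, with
\[ (\Gamma P)_{j+1}(\Sigma\Theta_1\vee_0\dots\vee_0\Sigma\Theta_m)=\textstyle\prod_iP_j(\Theta_i), \]
and $(\Gamma P)'=P$. Let $\Sigma X$ be the enriched category with two objects and $X$ as its only nontrivial hom. Iterating, $\Sigma^{k-4}X$ is an algebra for $\Gamma^{k-4}O$ and a weak $(k+1)$-category, so it is equivalent to a $T$-algebra. Take homs in this span $k-4$ times. Trivial fibrations restrict to trivial fibrations on homs, so $X$ is equivalent to an algebra for the theory obtained from $T$ by $k-4$ applications of $P\mapsto P'$. Now apply Theorem~\ref{thm:main}.
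\end{proof}

We end this section with three comments on the strength of the theorem.

First, its conclusion is sharp for $X$. The theory $O$ is reduced and is finite up to dimension 3, and the coherences from a composite of $\Delta_0$ to itself form an infinite cyclic group.

Second, the proof needs very little from $\phi$: only that $Z$ is nonempty and that every 2-cell has an endomorphism of weight 1. It therefore also applies when a $T$-algebra has a weak functor to $X$ in Garner's sense~\cite{garner} which is a weak equivalence in the sense of~\cite{fhm}.

Third, each finite theory already misses a weak 5-category with finitely many cells in each dimension. Choose $j$ with $2^j>|T_4(\Delta_0)|^2$. Form the quotient of $X$ which identifies all weights above 2, and reduces the 1-cells of $\cB$ modulo $2^{j+1}$ and its 2-cells modulo $2^j$. The proof above applies to this quotient, since we can take $0<l-k<2^j$, while $\eta_1-\eta_2$ has order $2^j$.

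\section{Undecidability}

The previous section measured strictness by how few operations a theory has. We can also measure it by which equations a theory can satisfy. If there is a map $T\to T'$, then every $T'$-algebra is a $T$-algebra, and we regard $T'$ as at least as strict as $T$. In this preorder $L$ is least and the strict theory is greatest. We now show that no effectively presented theory is maximal among the semistrict ones. The argument encodes a word problem, in the manner of the Adian--Rabin theorem~\cite{rabin}, and the equations it uses are built for that purpose.

\begin{definition}
A \emph{law} $\Lambda$ is a finite list of operation symbols, each with an arity and with a source and target built from earlier symbols, together with finitely many equations. A theory \emph{satisfies} $\Lambda$ if the symbols can be interpreted in it so that the equations hold. The theory $T+\Lambda$ is obtained by freely adjoining these symbols and equations to $T$, and then repeatedly adjoining free fillers for all parallel pairs.

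A theory is \emph{effective} if its operations are named by a recursively enumerable set of expressions, on which the operad structure is computable and equality is recursively enumerable.
\end{definition}

Any map from $T$ to a theory satisfying $\Lambda$ extends to $T+\Lambda$. We start from a law which is too strong. It has symbols for identity 2-cells, composition of 2-cells, both whiskerings $*$ of a 3-cell by a 2-cell, and composition $\circ$ of 3-cells along a 2-cell. Its set of equations $R$ consists of
\[ x*1=x,\qquad 1*x=x,\qquad (x_1*sx_2)\circ(tx_1*x_2)=(sx_1*x_2)\circ(x_1*tx_2), \]
together with their iterated sources and targets in dimensions 2 and 1.

\begin{lemma}\label{lem:bad}
A theory satisfying $R$ is not 5-semistrict.
\end{lemma}
\begin{proof}
Suppose we have a span $X\leftarrow Z\to Y$ as in Definition~\ref{def:equiv}. Lift an identity 2-cell of $Y$, formed with the symbol from $R$, and choose an endomorphism $z$ of the lift with weight 1. Let $\sigma:T\Delta_1\to Y$ send both generators to $x=pz$. Write the last equation of $R$ as $A_1\circ B_1=A_2\circ B_2$. By the first two equations, $\sigma$ sends all four factors to $x$.

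Choose coherences between $\cdot$ and $\circ$ in both directions. For $i=1,2$ they give a 4-cell
\[ A_1\cdot B_1\to A_1\circ B_1=A_i\circ B_i\to A_i\cdot B_i, \]
and these two 4-cells have the same image in $Y$. Lift that image to a 4-cell $z\cdot z\to z\cdot z$. By Lemma~\ref{lem:parity}, applied to $Z\times_YT\Delta_1$, this lift is both even and odd.
\end{proof}

Fix a finitely presented monoid $M$. For words $v,w$ in its generators, the law $\Lambda(v,w)$ has the following symbols:
\begin{itemize}
\item the symbols occurring in $R$;
\item a tower in dimensions at most 3 for each generator of $M$, and one further tower $\iota$;
\item for each equation $\theta=\theta'$ in $R$, a symbol $u_{\theta\theta'}$ of the same arity and dimension. Above dimension 1, its source and target are the symbols attached to the source and target equations.
\end{itemize}
Its equations are the relations of $M$, together with
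\[ u_{\theta\theta'}\,v\iota=\theta,\qquad u_{\theta\theta'}\,w\iota=\theta', \]
where the towers $v\iota$ and $w\iota$ are applied to all inputs. In any interpretation with $v\iota=w\iota$, the equations $R$ hold.

\begin{lemma}\label{lem:good}
If $T$ is $n$-semistrict and $v\neq w$ in $M$, then $T+\Lambda(v,w)$ is $n$-semistrict.
\end{lemma}
\begin{proof}
Let $E$ be the globular set with one object, and with a copy of $\mathbb N$ between each pair of parallel cells. It has the structure of a strict $\infty$-category. Indeed it is isomorphic, one dimension at a time, to the underlying globular set of the strict $\infty$-category given by an exact chain complex $0\leftarrow\ZZ\leftarrow\ZZ^2\leftarrow\ZZ^2\leftarrow\cdots$ starting in degree 0.

We define a theory $T^E$ of operations which may depend on labels in $E$. An operation in $T^E_k(\Delta)$ consists of a parallel source and target, together with a function sending each labelling $\ell:\Delta\to E$ to a pair $(\theta_\ell,e_\ell)\in T_k(\Delta)\times E_k$. The boundary of this pair must be given by the source and target operations on the restrictions of $\ell$. To substitute, we evaluate the outer operation on the $E$-components of the inner ones, and substitute the $T$-components. This operad is contractible because fillers can be chosen separately for each $\ell$.

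For any $T$-algebra $Y$, the theory $T^E$ acts on $Y\times E$ by $(y,\ell)\mapsto(\theta_\ell(y),e_\ell)$. Strict composition in $E$ gives a map $T\to T^E$, along which $Y\times E$ is the product algebra.

We claim that $T^E$ satisfies $\Lambda(v,w)$. Interpret the symbols of $R$ by any operations of $T$ with the right boundaries. Any function $\mathbb N\to\mathbb N$ induces an endomorphism of $E$ by acting in every positive dimension, and so gives a tower with identity $T$-component. Fix a bijection $\langle-,-\rangle:M\times\mathbb N\to\mathbb N$. Let a generator $g$ act by $\langle m,k\rangle\mapsto\langle gm,k\rangle$, and let $\iota$ act by $k\mapsto\langle1,k\rangle$. The relations of $M$ hold. As $v\neq w$, the endomorphisms $v\iota$ and $w\iota$ of $E$ are injective and have disjoint images in positive dimensions.

Now define $u_{\theta\theta'}$ by induction on dimension. On a labelling $v\iota\ell$ it takes the value of $\theta$ at $\ell$. On $w\iota\ell$ it takes the value of $\theta'$ at $\ell$. On any other labelling it takes any value with the required boundary. The first two cases do not overlap, since every arity in $R$ has positive dimension, and they have the correct boundaries by induction. This proves the claim.

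So $Y\times E$ is an algebra for $T+\Lambda(v,w)$. Any equivalence $X'\leftarrow Z\to Y$ gives an equivalence $X'\leftarrow Z\times E\to Y\times E$.
\end{proof}

\begin{theorem}\label{thm:undec}
Let $5\leq n\leq\infty$, and let $T$ be $n$-semistrict.
\begin{enumerate}
\item The set of laws $\Lambda$ for which $T+\Lambda$ is $n$-semistrict is not recursively enumerable.
\item If $T$ is effective, there is a law $\Lambda$ such that $T+\Lambda$ is $n$-semistrict and has no map to $T$.
\item There is a law $\Lambda_0$, independent of $T$ and $n$, such that $T+\Lambda_0$ is $n$-semistrict, but no effective $n$-semistrict theory satisfying $\Lambda_0$ has decidable equality.
\end{enumerate}
\end{theorem}
\begin{proof}
Take disjoint recursively enumerable sets $I_0,I_1\subseteq\mathbb N$ which no decidable set separates. Consider the group generated by $q,w_0,w_1,\dots$, with relations $w_i=1$ for $i\in I_0$ and $w_i=q$ for $i\in I_1$. It is free, and $q\neq1$. By Higman's theorem~\cite{higman}, any group with a recursively enumerable presentation embeds in a finitely presented group, with the images of the generators given by computable words. Let $M$ be such a group, presented as a monoid. Its word problem is undecidable, since $\{i: w_i=1\}$ separates $I_0$ from $I_1$. So the set of words $w\neq1$ is not recursively enumerable.

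By Lemmas~\ref{lem:bad} and~\ref{lem:good}, $T+\Lambda(1,w)$ is $n$-semistrict exactly when $w\neq1$. This proves (1).

If $T$ is effective, we can enumerate the words $w$ for which $T$ satisfies $\Lambda(1,w)$ by searching for interpretations. By Lemma~\ref{lem:bad} each of these has $w\neq1$, so some word $w\neq1$ is never listed. The law $\Lambda(1,w)$ for this word proves (2).

For (3), take $\Lambda_0=\Lambda(1,q)$, to which Lemma~\ref{lem:good} applies. In an $n$-semistrict theory satisfying $\Lambda_0$, the towers $\iota$ and $q\iota$ are distinct by Lemma~\ref{lem:bad}. The set $\{i: w_i\iota=\iota\}$ therefore separates $I_0$ from $I_1$, and it would be decidable if equality of operations were.
\end{proof}

\begin{thebibliography}{99}
\bibitem{barvicary} K. Bar and J. Vicary. Data structures for quasistrict higher categories. LICS 2017.
\bibitem{batanin} M. Batanin. Monoidal globular categories as a natural environment for the theory of weak $n$-categories. \emph{Adv. Math.} 136 (1998).
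\bibitem{slices} M. Batanin. Computads and slices of operads. arXiv:math/0209035.
\bibitem{eh} M. Batanin. The Eckmann--Hilton argument and higher operads. \emph{Adv. Math.} 217 (2008).
\bibitem{bcw} M. Batanin, D.-C. Cisinski and M. Weber. Multitensor lifting and strictly unital higher category theory. \emph{Theory Appl. Categ.} 28 (2013).
\bibitem{bms} T. Benjamin, I. Markakis and C. Sarti. CaTT contexts are finite computads. MFPS 2024.
\bibitem{berger} C. Berger. Combinatorial models for real configuration spaces and $E_n$-operads. \emph{Contemp. Math.} 202 (1997).
\bibitem{bourkegurski} J. Bourke and N. Gurski. A cocategorical obstruction to tensor products of Gray-categories. \emph{Theory Appl. Categ.} 30 (2015).
\bibitem{bourkelobbia} J. Bourke and G. Lobbia. Semi-strict 4-categories as enriched categories. arXiv:2610.31448.
\bibitem{ch} C. Chanavat and A. Hadzihasanovic. Semi-strictification of $(\infty,n)$-categories. arXiv:2507.00146.
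\bibitem{crans} S. Crans. On braidings, syllepses and symmetries. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 41 (2000).
\bibitem{dfmrv} C. Dean, E. Finster, I. Markakis, D. Reutter and J. Vicary. Computads for weak $\omega$-categories as an inductive type. \emph{Adv. Math.} 450 (2024).
\bibitem{catt} E. Finster and S. Mimram. A type-theoretical definition of weak $\omega$-categories. LICS 2017.
\bibitem{su} E. Finster, D. Reutter, A. Rice and J. Vicary. A type theory for strictly unital $\infty$-categories. arXiv:2007.08307.
\bibitem{sa} E. Finster, A. Rice and J. Vicary. A type theory for strictly associative infinity categories. arXiv:2109.01513.
\bibitem{sua} E. Finster, A. Rice and J. Vicary. A syntax for strictly associative and unital $\infty$-categories. arXiv:2302.05303.
\bibitem{fhm} S. Fujii, K. Hoshino and Y. Maehara. $\omega$-weak equivalences between weak $\omega$-categories. arXiv:2406.13240.
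\bibitem{garner} R. Garner. Homomorphisms of higher categories. \emph{Adv. Math.} 224 (2010).
\bibitem{gps} R. Gordon, A. J. Power and R. Street. Coherence for tricategories. \emph{Mem. Amer. Math. Soc.} 117 (1995).
\bibitem{higman} G. Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A} 262 (1961).
\bibitem{hm} D. Hobby and R. McKenzie. \emph{The Structure of Finite Algebras}. Contemp. Math. 76, 1988.
\bibitem{kock} J. Kock. Note on commutativity in double semigroups and two-fold monoidal categories. arXiv:math/0608452.
\bibitem{leinster} T. Leinster. \emph{Higher Operads, Higher Categories}. Cambridge University Press, 2004.
\bibitem{rabin} M. Rabin. Recursive unsolvability of group theoretic problems. \emph{Ann. of Math.} 67 (1958).
\bibitem{simpson} C. Simpson. Homotopy types of strict 3-groupoids. arXiv:math/9810059.
\end{thebibliography}

\end{document}
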